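\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
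\newcommand{\cI}{\mathscr{I}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}{\mathrm{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\res}{Res}

\title[Quartic del Pezzo surfaces with a conic]
{A short proof of sharp bounds for rational points on quartic del Pezzo
surfaces with a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G35 (11N37, 14G05)}

\begin{document}

\begin{abstract}
A short proof, using only textbook results, is given for the theorem of
Browning and Sofos that determines the order of magnitude of the number of
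rational points of bounded height on a quartic del Pezzo surface over $\QQ$
with a rational conic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X\subset\PP^4$ be a quartic del Pezzo surface over $\QQ$, that is, a
smooth intersection of two quadrics with rational coefficients. We write $U$
for the complement in $X$ of its $16$ lines, $H$ for the usual height on
$\PP^4(\QQ)$ and $\rho$ for the rank of $\Pic X$, and we put
\[
N(B)=\#\{P\in U(\QQ): H(P)\leq B\}.
\]
When $X(\QQ)\neq\emptyset$, Manin's conjecture \cite{FMT} asserts that $N(B)$
is asymptotic to a positive multiple of $B(\log B)^{\rho-1}$. This has been
verified for one surface by la Bret\`eche and Browning \cite{BB}. For surfaces
containing a conic over $\QQ$, unpublished work of Salberger gives
$N(B)\leq B^{1+o(1)}$, and Frei, Loughran and Sofos \cite{FLS} obtained the
predicted lower bound when $\rho\geq4$. Browning and Sofos
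\cite[Thm.~1.1]{BS} then found the order of magnitude in all cases. The purpose
of this paper is to give a simpler proof of their result.

\begin{theorem}[Browning--Sofos]\label{t:main}
Suppose that $X$ has a rational point and contains a conic defined over $\QQ$.
Then one can effectively compute constants $c_1,c_2,B_0>0$, depending only on
$X$, such that
\[
c_1B(\log B)^{\rho-1}\leq N(B)\leq c_2B(\log B)^{\rho-1}
\]
whenever $B\geq B_0$.
\end{theorem}

There has since been progress on neighbouring problems, by Woo \cite{Woo} for
Ch\^atelet surfaces, by Heath-Brown and Loughran \cite{HBL} for quintic del
Pezzo surfaces, and by Leung and Pandey \cite{LP} for the divisor function at
sums of two fourth powers. However, we know of no proof of
Theorem~\ref{t:main} other than the original one.

The surface is fibred into conics, and the discriminant of the fibration is a
binary quartic form with irreducible factors $F_1,\dots,F_n$. Both bounds come
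down to the average over coprime $s,t$ of
\begin{equation}\label{eq:intro}
\prod_{i=1}^n\ \sum_{\fd\mid(s-\theta_it)}\psi_i(\fd),
\end{equation}
where $\theta_i$ is a root of $F_i$ and $\psi_i$ is a real character on the
ideals of $\QQ(\theta_i)$. The difficulty is that lattice point counting just
fails to reach divisors of norm near $|F_i(s,t)|^{1/2}$. The proof in
\cite{BS} rests on four companion papers \cite{BS2,FLS,FS,Sofos}, together with
estimates from \cite{BT2,BHB} and a theorem of Davenport and Roth. Its lower
bound is proved by different arguments according to the value of $\rho$ and the
factorisation of the discriminant.

We keep the reduction to \eqref{eq:intro}, but we use none of these results.
Our inputs are Artin reciprocity, the classical facts about ideals listed in
\S\ref{s:ideals}, the Hasse--Minkowski theorem and an upper bound sieve.
The saving comes from four sources.
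\begin{enumerate}
\item We move a rational point to the fibre $(1:0)$. All the local and
reciprocity conditions then hold for vectors near $(1,0)$ that satisfy one
congruence.
\item We apply a smoothed hyperbola method to all $n$ factors at once. What
remains is the range in which \emph{every} divisor is of middle size, and this
is treated in the same way for every factorisation.
\item Because of the smoothing, the supremum in Hooley's $\Delta$-function can
be replaced by an $L^q$-norm with $q$ fixed. The twisted and untwisted
estimates that we need follow from one differential inequality.
\item One family of lattices counts the points on a fibre both from above and
from below. Small primes and real roots of the discriminant are handled
together, without Diophantine approximation.
\end{enumerate}

Several of the devices below are well known. The use of two fibrations in the
upper bound goes back to Salberger, and the passage to ideals is taken from
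\cite{BS}, where it is traced to work of Reuss. The lattices attached to a conic,
and the bound in Lemma~\ref{l:jarnik}, appear in work of Heath-Brown \cite{HB}
(see also \cite{BHB}); we prove the latter by Jarn\'ik's convexity argument
\cite{Jarnik}. Lemma~\ref{l:sieve} is a variant of the main result of
\cite{BS2}, proved by the method of Shiu \cite{Shiu} and Nair--Tenenbaum
\cite{NT}. Differential inequalities for moments of the $\Delta$-function
\cite{Hooley2} are due to Hall and Tenenbaum \cite{HT}, and stronger twisted
estimates than ours are found in \cite{BT1,Sofos}. The average over shortest
vectors in \S\ref{s:small} follows Daniel \cite{Daniel}. Finally, sorting the
middle divisors by their number of prime factors is an idea of Hooley
\cite{Hooley1}, which was also used in \cite{BT2,BS}.

\begin{remark}
All implied constants depend at most on $X$, and they are effective. Indeed, the
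conic and the point used in \S\ref{s:model} can be found by a finite search.
Every later constant is built from these data, from invariants of the fields
$\QQ(\theta_i)$ and from the positive numbers $L(1,\psi_i)$.
\end{remark}

\section{Preliminary results}

\subsection{The conic bundle}\label{s:model}

Each quadric in the pencil defining $X$ restricts, on the plane of the conic, to
a multiple of the equation of the conic. Hence some quadric in the pencil,
defined over $\QQ$, contains this plane and is therefore singular. Its singular
locus cannot meet the smooth surface $X$, and so is a single point outside $X$.
The quadric is thus a cone over a smooth quadric surface with a rational line.
After a linear change of variables $X$ is given by $x_0x_3=x_1x_2$ and
$x_4^2=R(x_0,\dots,x_3)$, for a quadratic form $R$. Substituting
$(x_0,\dots,x_4)=(sy_1,sy_2,ty_1,ty_2,z)$, we realise $X$ as the double cover
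\begin{equation}\label{eq:X}
z^2=f(\x;\y)=a(\x)y_1^2+2b(\x)y_1y_2+c(\x)y_2^2
\end{equation}
of $\PP^1\times\PP^1$, where $\x=(s,t)$ and $\y=(y_1,y_2)$. On rescaling $z$ we
may take the quadratic forms $a,b,c$ to be integral. If a rational point $P$ is
represented with primitive $\x,\y\in\ZZ^2$, then $z\in\ZZ$ and
\begin{equation}\label{eq:height}
|z|\ll|\x||\y|,\qquad H(P)\asymp|\x||\y|.
\end{equation}

The curve $f=0$ is smooth, because $X$ is. Having bidegree $(2,2)$, it is an
irreducible curve of genus $1$, and its projection to the $\x$-line has four
distinct branch points. Thus $b^2-ac$ is a separable quartic form. The fibres of
$X$ above its zeros are pairs of lines, and all other fibres are smooth conics.
The same is true with $\x$ and $\y$ interchanged.

\begin{lemma}\label{l:model}
The coordinates may be chosen so that $a(1,0)$ is a non-zero square and
$b^2-ac=\delta F$, where $\delta$ is a non-zero integer, $F\in\ZZ[s,t]$,
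$F(1,0)=1$ and $\res(a,F)\neq0$.
\end{lemma}

\begin{proof}
We first check that $X(\QQ)$ is Zariski dense. A rational point cannot be a
singular point of both of the fibres through it, since $f=0$ is smooth. So it
lies on a smooth fibre, or on just one component of a singular fibre. In the
second case that component is a line over $\QQ$, and it is a section of the
other fibration. Either way, some smooth fibre of one of the fibrations has
infinitely many rational points. These lie on infinitely many smooth fibres of
the other fibration, which gives the density.

Now take a rational point $(\x^*,\y^*,z^*)$ such that $z^*\neq0$, the fibre
above $\x^*$ is smooth and $f(\,\cdot\,;\y^*)$ is coprime to $b^2-ac$. Change
coordinates so that $\x^*=\y^*=(1,0)$, and clear denominators. Let $\delta$ be
the value of $b^2-ac$ at $(1,0)$, and replace $t$ by $\delta t$.
\end{proof}

Write $F=F_1\cdots F_n$, with $F_i\in\ZZ[s,t]$ irreducible of degree $d_i$ and
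monic in $s$. Let $\theta_i$ be a root of $F_i(s,1)$, and put
$K_i=\QQ(\theta_i)$ and $\gamma_i=a(\theta_i,1)\neq0$. We order the factors so
that $\gamma_i$ is a square in $K_i$ precisely when $i\leq m$. Then
\begin{equation}\label{eq:rank}
\rho=m+2.
\end{equation}
To see this, let $L_j+L_j'$ be the four singular geometric fibres. The classes
$L_j-L_j'$ have self-intersection $-4$. They are orthogonal to one another, to a
fibre and to the canonical class. These six classes therefore form a basis of
$\Pic(X_{\overline\QQ})\otimes\QQ$. Galois fixes the last two and permutes the
others up to sign. The lines above $\theta_i$ are defined over
$K_i(\sqrt{\gamma_i})$, and so the orbit belonging to $F_i$ contributes an
invariant class exactly when $i\leq m$.

\subsection{Ideals and characters}\label{s:ideals}

Fix $W=W_0^2$, where $W_0$ is divisible by
\[
8\delta\, a(1,0)\disc(F)\res(a,F)
\]
and by every prime up to $\eul^{1000}$. Let $\fo_i$ be the ring of integers of
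$K_i$, let $\fo=\fo_1\times\dots\times\fo_n$ and let
$\theta=(\theta_1,\dots,\theta_n)\in\fo$. An ideal of $\fo$ will always be a
tuple $\fa=(\fa_1,\dots,\fa_n)$ of non-zero ideals, with norm
$\n\fa=\prod\n\fa_i$. We use $\tau$ and $\Omega$ for the number of divisors and
the number of prime factors with multiplicity, and $\sum^\flat$ for a sum over
square-free ideals. Let $\cI$ and $\cI_i$ be the sets of ideals of $\fo$ and
$\fo_i$ that are coprime to $W$. Let $\cP$ consist of those $\fa\in\cI$ for
which $\fo/\fa$ is cyclic. Equivalently, the norms of the distinct prime factors
of $\fa$ are distinct rational primes. For any ideal $\fa$ we define the lattice
\[
\Lambda(\fa)=\{(s,t)\in\ZZ^2: s-\theta t\in\fa\}.
\]

\begin{lemma}\label{l:ideal}
If $\Lambda(\fa)$ contains a primitive vector, then $\det\Lambda(\fa)$ divides
$\n\fa$ and is $\gg\n\fa$. If moreover $\fa\in\cI$, then $\fa\in\cP$. For any
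$\fa\in\cP$, the lattice $\Lambda(\fa)$ is defined by a congruence
$s\equiv kt\pmod{\n\fa}$.
\end{lemma}

\begin{proof}
If $(s,t)\in\Lambda(\fa)$ is primitive, then $t$ is a unit in the finite ring
$\fo/\fa$. Hence $\theta\equiv k\pmod\fa$ for some $k\in\ZZ$. The same is
plainly true if $\fa\in\cP$. Writing $\fa\cap\ZZ=e\ZZ$, we find that
$\Lambda(\fa)$ is defined by $s\equiv kt\pmod e$, and that the image of
$\ZZ[\theta]$ in $\fo/\fa$ is $\ZZ/e\ZZ$. Thus $\n\fa/e$ is an integer dividing
$[\fo:\ZZ[\theta]]$, which in turn divides $W$. It equals $1$ if $\fa\in\cI$.
\end{proof}

Let $\cZ$ be the set of primitive $\x\in\ZZ^2$ with $F(\x)\neq0$. For
$\x\in\cZ$, let $\fn=\fn(\x)\in\cP$ be the part of the ideal $(s-\theta t)$ that
is coprime to $W$. Its norm is the part of $|F(\x)|$ that is coprime to $W$. Let
$\psi_i$ be the quadratic residue symbol $(\frac{\gamma_i}{\cdot})$ on $\cI_i$,
which is principal exactly when $i\leq m$. For $\fa\in\cI$ we put
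\[
\psi(\fa)=\prod_{i=1}^n\psi_i(\fa_i),\qquad
r(\fa)=\sum_{\fd\mid\fa}\psi(\fd)\geq0,\qquad
\varpi(\fa)=\prod_{\fp\mid\fa}\Big(1-\frac{2}{\n\fp}\Big).
\]
If $\fp\mid\fn(\x)$ has norm $p$, then $a(\x)\equiv t^2a(\theta,1)\pmod\fp$ and
$p\nmid t$. Hence
\begin{equation}\label{eq:symbol}
\psi(\fp)=\Big(\frac{a(\x)}{p}\Big)\neq0.
\end{equation}

We need the following classical facts, for which see \cite{Lang}. By Artin
reciprocity, $\psi_i$ is trivial on principal ideals with a totally positive
generator congruent to $1$ modulo $4\gamma_i$, which divides $W$. For
$\chi\in\{1,\psi_i\}$ we have
\begin{equation}\label{eq:weber}
\sum_{\fa\in\cI_i,\ \n\fa\leq Y}\chi(\fa)=c_\chi Y+O(Y^{3/4}).
\end{equation}
Here $c_\chi>0$ if $\chi$ is principal. Otherwise $c_\chi=0$ and $L(1,\chi)>0$,
the $L$-function being formed over $\cI_i$. For the primes of $K_i$ we also have
the estimates of Chebyshev and Mertens,
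\[
\sum_{\n\fp^k\leq Y}\log\n\fp\ll Y,\qquad
\sum_{\n\fp\leq Y}\frac1{\n\fp}=\log\log Y+O(1).
\]
Write $\zeta_i(\cdot)=L(\cdot,1)$. For $0<\sigma\leq1$ and $\xi\in\RR$, partial
summation in \eqref{eq:weber} gives
\begin{equation}\label{eq:L}
\begin{gathered}
\zeta_i(1+\sigma)\ll\frac1\sigma,\qquad
-\frac{\zeta_i'}{\zeta_i}(1+\sigma)=\frac1\sigma+O(1),\\
L(1+\sigma+\ii\xi,\psi_i)\ll\log(2+|\xi|)\quad(i>m).
\end{gathered}
\end{equation}

Finally, fix $\eta\in(0,1)$ so small that in the sector $|t|<\eta s$ we have
$a(\x)\asymp s^2$ and $F_i(\x)\asymp s^{d_i}$, with $s-\theta_it$ positive in
every real embedding. Let $\cA$ be the set of primitive vectors in this sector
with $\x\equiv(1,0)\pmod W$. For $\x\in\cA$ we then have
\begin{equation}\label{eq:A}
\fn_i=(s-\theta_it),\qquad \n\fn_i=F_i(\x),\qquad \psi_i(\fn_i)=1.
\end{equation}
Moreover $a(\x)$ is a non-zero square in $\RR$, and in $\QQ_p$ for each
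$p\mid W$, because $a(\x)/a(1,0)\equiv1\pmod{W_0}$.

\subsection{Lattice point counting}

We shall use three elementary estimates.

\begin{lemma}\label{l:lattice}
Let $\Lambda\subset\RR^2$ be a lattice whose shortest non-zero vector has length
$\lambda$.
\begin{itemize}
\item[(i)] Let $w$ be supported in a disc of radius $T$. Suppose that $w$ is the
indicator function of a convex set, or has Lipschitz constant $O(1/T)$. Then
the sum of $w$ over any translate of $\Lambda$ is
$(\det\Lambda)^{-1}\int w+O(1+T/\lambda)$.
\item[(ii)] Let $\Lambda\subset\ZZ^2$, and let $\cR$ be a bounded convex set
that is symmetric about the origin. Then $\cR\cap\Lambda$ contains
$O(1+\vol(\cR)/\det\Lambda)$ primitive vectors of $\ZZ^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take the shortest vector to be horizontal. The points lie on horizontal
lines at spacing $\lambda'=\det\Lambda/\lambda\gg\lambda$, of which
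$O(1+T/\lambda)$ meet the disc. On each line $w$ has total variation $O(1)$, so
that the line at height $y$ contributes $I(y)/\lambda+O(1)$, where
$I(y)=\int w(x,y)\dd x$. The function $I$ has total variation $O(T)$, and so its
sum over the lines is $\int I/\lambda'+O(T)$.

In (ii) there are at most two primitive vectors if $\cR\cap\Lambda$ lies on a
line. Otherwise we apply Pick's formula to the convex hull of $\cR\cap\Lambda$.
\end{proof}

\begin{lemma}\label{l:jarnik}
Let $\Gamma\subset\RR^3$ be a lattice, and let $C\subset\PP^2_\RR$ be a smooth
conic. The number of points of $C$ represented by a vector of $\Gamma$ in the
box $\prod_{j=1}^3[-R_j,R_j]$ is $O(1+V^{1/3})$, where
$V=R_1R_2R_3/\det\Gamma$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Rescale so that each $R_j=1$ and $\det\Gamma=1/V$. By symmetry it suffices to
count vectors whose last coordinate is largest in modulus. Dividing by this
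coordinate, we obtain points of $[-1,1]^2$ on at most two convex branches of an
affine conic. No three are collinear, so any three of the vectors have
determinant at least $1/V$ in modulus, and the three points span a triangle of
area at least $1/(2V)$.

Suppose that $M\geq3$ points lie on one branch. They are the vertices of a convex
polygon of perimeter at most $8$, whose exterior angles sum to $2\pi$. Fewer than
half of the vertices have adjacent sides of total length exceeding $32/M$, and
fewer than half have exterior angle exceeding $4\pi/M$. Some vertex therefore
spans a triangle of area $O(M^{-3})$ with its neighbours, whence
$M\ll V^{1/3}$.
\end{proof}

\subsection{Points on the fibres}

For $\x\in\cZ$, let $N_\x(B)$ be the contribution to $N(B)$ from the fibre above
$\x$.

\begin{lemma}\label{l:conic}
Let $\x\in\cZ$, and write $T=|\x|$ and $\fn=\fn(\x)$.
\begin{itemize}
\item[(i)] If $T^2\ll B$, then $N_\x(B)\ll r(\fn)B\,(T^2\n\fn)^{-1/3}$.
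\item[(ii)] If $\x\in\cA$, $T\leq B^{1/30}$ and $B$ is large, then
$N_\x(B)\gg r(\fn)\varpi(\fn)BT^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $a,b,F$ for the values of these forms at $\x$. The fibre is the conic
$Q(y_1,y_2,z)=z^2-f(\x;\y)=0$. The form $Q$ has determinant $-\delta F$, and
\begin{equation}\label{eq:aQ}
aQ=az^2-y_0^2+\delta Fy_2^2,\qquad\text{where }y_0=ay_1+by_2.
\end{equation}
Suppose that $\fp^k\,\|\,\fn$, with $\n\fp=p$ and $k\geq1$. Then $p^k\,\|\,F$ and
$p\nmid2a\delta$, so that $y_0,y_2,z$ are coordinates on $\ZZ_p^3$. If
$\psi(\fp)=1$, then $a=\alpha^2$ in $\ZZ_p$ by \eqref{eq:symbol}, and every zero
of $Q$ lies in one of the $k+1$ lattices
\[
p^j\mid y_0-\alpha z,\qquad p^{k-j}\mid y_0+\alpha z\qquad(0\leq j\leq k).
\]
If $\psi(\fp)=-1$, then $y_0^2-az^2$ has valuation
$2\min\{v_p(y_0),v_p(z)\}$. In this case there are no non-trivial zeros for odd
$k$, while for even $k$ they all lie in the lattice $p^{k/2}\mid y_0,z$. We thus
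have $r(\fp^k)$ lattices of index $p^k$, on each of which $p^k\mid Q$. By the
Chinese remainder theorem, the non-trivial integer zeros of $Q$ are covered by
$r(\fn)$ lattices $\Gamma\subset\ZZ^3$ of determinant $\n\fn$, on each of which
$\n\fn\mid Q$.

By \eqref{eq:height}, a point of height at most $B$ gives a zero with
$|\y|\ll B/T$ and $|z|\ll B$. Part (i) now follows from Lemma~\ref{l:jarnik},
since $T^2\n\fn\ll B^3$.

For (ii) we may suppose that $r(\fn)\neq0$, and we fix one of the lattices
$\Gamma$. Now $\n\fn=F$ is odd, and so the restriction of $Q/F$ to $\Gamma$ has
an integral matrix, of determinant $-\delta$. Hence $Q$ is isotropic over $\QQ_p$
for all $p\nmid W$. It is isotropic at the other places too, since $a$ is a square
there and $Q(1,0,\sqrt a)=0$. By the Hasse--Minkowski theorem, $\Gamma$ has a
primitive vector $\ee_1$ with $Q(\ee_1)=0$. Complete it to a basis
$\ee_1,\ee_2,\ee_3$ with $\ee_2$ orthogonal to $\ee_1$. If $(e_{ij})$ is the
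matrix of $Q/F$ in this basis, then $e_{11}=e_{12}=0$ and
$e_{13}^2e_{22}=\delta$. The vector
\[
\mathbf{P}(u,v)=-(e_{22}u^2+2e_{23}uv+e_{33}v^2)\,\ee_1
+2e_{13}uv\,\ee_2+2e_{13}v^2\,\ee_3
\]
is a zero of $Q$. The coefficients of $u^2,uv,v^2$ span a sublattice of index
$4|\delta|$ in $\Gamma$, so that $\mathbf{P}$ is an isomorphism from $\PP^1$ to
the conic.

Let $y_2(u,v)$ be the second coordinate of $\mathbf{P}(u,v)$. For $p\mid F$, the
lattice $\Gamma\otimes\ZZ_p$ contains the vector $(y_0,y_2,z)=(0,1,0)$, and
$p\nmid4\delta$. Hence the quadratic form $y_2(u,v)$ is not identically zero
modulo $p$. It follows that $y_2(u,v)$ is coprime to $F$ for a proportion
$\nu\geq\varpi(\fn)$ of the classes $(u,v)$ modulo $F$. For such $(u,v)$ we have
$j=v_p((y_0-\alpha z)/y_2)$ at each prime with $\psi(\fp)=1$, so that the
resulting projective point determines $\Gamma$. It therefore suffices to obtain
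$\gg\varpi(\fn)BT^{-2}$ points from pairs of this kind.

To measure their height, consider
$\w=T^{-2}(y_0,\sqrt a\,z,\sqrt{|\delta|F}\,y_2)$. As $a\asymp T^2$ and
$F\asymp T^4$, the map $(\y,z)\mapsto\w$ has determinant of modulus
$\asymp T^{-1}$, and $|\y|\ll|\w|$. By \eqref{eq:aQ} it carries our conic to
$w_1^2-w_2^2=\pm w_3^2$. The latter has the parametrisation
$\w_0=(u^2+v^2,u^2-v^2,2uv)$, up to the order of the coordinates. Two
parametrisations of a real conic differ by an automorphism of $\PP^1$ and a
scalar. Hence $\mathbf{P}$ is carried to $\pm\w_0\circ A$, for some
$A\in\mathrm{GL}_2(\RR)$. Comparing determinants gives $|\det A|^3\asymp F/T$.
Thus, for $(\y,z)=\mathbf{P}(u,v)$,
\[
|\det A|\asymp T,\qquad |\y|\ll|A(u,v)|^2.
\]
In particular, every non-zero vector of $A\ZZ^2$ has length $\gg1$.

Let $Y$ be a sufficiently small constant multiple of $B/T$. Then each primitive
$(u,v)$ with $|A(u,v)|^2\leq Y$ gives a point of height at most $B$. We count
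those with $\gcd(y_2(u,v),F)=1$ by applying Lemma~\ref{l:lattice}(i) to each
class modulo $F$. After M\"obius inversion their number is
\[
\sum_{\substack{h\ll\sqrt Y\\ \gcd(h,F)=1}}\mu(h)
\bigg(\frac{\nu\pi Y}{h^2|\det A|}+O\Big(\frac{F^2\sqrt Y}{h}\Big)\bigg)
\gg\frac{\varpi(\fn)B}{T^2}.
\]
Indeed, the error is $O(B^{23/30}\log B)$, whereas the right hand side is
$\gg B^{9/10}$, since $\varpi(\fn)\gg 1/T$. Each point arises from two pairs
$\pm(u,v)$, and only $O(1)$ points of the conic lie outside $U$. This proves
(ii).
\end{proof}

\subsection{Sums of non-negative functions}

We use the upper bound sieve in the following standard form
\cite[Lemma~6.3]{IK}. Let $2\leq z\leq Z^{1/4}$, and let $P$ be a product of
distinct primes $p\leq z$. Suppose that, for each $e\mid P$, a finite sequence of
integers has $V\nu(e)+R_e$ terms divisible by $e$, where $\nu$ is multiplicative
and $0\leq\nu(p)\leq\min\{4/p,1/2\}$. Then the number of terms coprime to $P$ is
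\begin{equation}\label{eq:ub}
\ll V\prod_{p\mid P}(1-\nu(p))+\sum_{e\mid P,\ e\leq Z}|R_e|.
\end{equation}

\begin{lemma}\label{l:sieve}
Let $g:\cI\to\RR_{\geq0}$ satisfy $g(\fo)\leq1$ and
$g(\fa\fb)\leq4^{\Omega(\fb)}g(\fa)$ for coprime $\fa,\fb$. Let $T\geq3$, and let
$\cR$ be a convex subset of the disc $|\x|\leq T$. Let $\Lambda\subset\ZZ^2$ be a
lattice whose determinant divides a power of $W$. Then, with $\sigma=1/\log T$ and
$V=\vol(\cR)/\det\Lambda$, we have
\[
\sum_{\x\in\cZ\cap\cR\cap\Lambda}g(\fn(\x))\ll
V\sigma^n\sumflat_{\fa\in\cI}\frac{g(\fa)}{\n\fa^{1+\sigma}}+T^{2-1/100}.
\]
\end{lemma}

\begin{proof}
We may assume that $T$ is large. Put $Z=T^{1/5}$, so that $\n\fn\leq Z^{25}$.
Every prime in $\cI$ has norm exceeding $\eul^{1000}$, whence
$g(\fn)\leq T^{1/100}$. List the prime powers exactly dividing $\fn$ in increasing
order of the norm of the prime. Write $\fn=\fa\fb$, where $\fa$ is the longest
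initial product with $\n\fa\leq Z$. Let $p$ be the least norm of a prime factor of
$\fb$, with $p=\infty$ if there is none.

Suppose first that $p\leq Z^{1/4}$ and $\n\fa\leq Z^{1/2}$. Then $\fn$ has a
divisor $\fp^k$ with $\n\fp=p$, $k\geq2$ and $Z^{1/4}<p^k\leq Z^{1/2}$. By
Lemma~\ref{l:lattice}(i), this happens for
$\ll\sum(T^2p^{-k}+T)\ll T^2Z^{-1/8}$ vectors $\x$. Their contribution is
$O(T^{2-1/100})$.

In the remaining cases put $j=3$ if $p>Z^{1/4}$, and otherwise define $j\geq4$ by
$Z^{1/(j+1)}<p\leq Z^{1/j}$. Then $j\leq\frac1{1000}\log Z$ and
$\Omega(\fb)\leq25(j+1)$, so that $g(\fn)\ll4^{25j}g(\fa)$. Given $j$ and $\fa$,
the vector $\x$ lies in $\Lambda'=\Lambda\cap\Lambda(\fa)$, and $F(\x)$ has no
prime factor up to $z=Z^{1/(j+1)}$ apart from those of $W\n\fa$. For square-free
$e$ coprime to $W\n\fa$, the condition $e\mid F(\x)$ selects $\nu(e)e^2$ cosets
of $e\Lambda'$. Here $\nu$ is multiplicative, and if $\fo$ has $k\leq4$ primes of
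prime norm $l$ then $\nu(l)=(1+k(l-1))/l^2\leq4/l$. Lemma~\ref{l:lattice}(i)
gives $R_e\ll e^2T$. By \eqref{eq:ub} and Mertens' estimate, the number of such
$\x$ is
\[
\ll\frac{V}{\n\fa}(j\sigma)^n\prod_{\fp\mid\fa}\Big(1-\frac4{\n\fp}\Big)^{-1}+TZ^3.
\]
Since $4^{25j}g(\fa)\leq Z^{1/20}$, the term $TZ^3$ contributes
$O(TZ^{9/2})=O(T^{19/10})$ in all.

When $j\geq4$ we know that $\n\fa>Z^{1/2}$, and that the prime factors of $\fa$
have norm at most $Z^{1/j}$. In this case we put $\beta=100j/\log Z\leq1/10$, so
that $1\leq\eul^{-50j}\n\fa^\beta$. When $j=3$ we put $\beta=0$. With
$h(\fa)=\n\fa^\beta\prod_{\fp\mid\fa}(1-4/\n\fp)^{-1}$, the contribution from a
given $j$ is
\[
\ll V\sigma^nj^4\,4^{25j}\eul^{-50j}\sum_\fa\frac{g(\fa)h(\fa)}{\n\fa}.
\]
Expand $h(\fp)=1+(h(\fp)-1)$ at each prime dividing $\fa$ exactly once, and use
the hypothesis on $g$. This bounds the inner sum by
\[
\sumflat_{\n\fa\leq Z}\frac{g(\fa)}{\n\fa}\
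\prod_\fp\bigg(1+\frac{4(h(\fp)-1)}{\n\fp}
+\sum_{k\geq2}\frac{4^kh(\fp^k)}{\n\fp^k}\bigg).
\]
The product is over primes with $\beta\log\n\fp\leq100$. For these we have
$h(\fp)-1\ll\beta\log\n\fp+1/\n\fp$, and so the product is $O(1)$. The lemma
follows on summing over $j$, because $4^{25}<\eul^{35}$.
\end{proof}

The function $g=r/\varpi$ satisfies the hypotheses. By \eqref{eq:L}, the
corresponding sum over square-free ideals is
$\ll\prod_i\zeta_i(1+\sigma)L(1+\sigma,\psi_i)\ll\sigma^{-n-m}$. Hence
\begin{equation}\label{eq:r}
\sum_{\x\in\cZ\cap\cR\cap\Lambda}\frac{r(\fn(\x))}{\varpi(\fn(\x))}
\ll\frac{\vol(\cR)}{\det\Lambda}(\log T)^m+T^{2-1/100}.
\end{equation}

\subsection{A substitute for Hooley's $\Delta$-function}

From now on we fix $q=10^6$ and $\ve=10^{-5}$, and we put
$\phi(u)=\max\{0,1-|u|\}$. For $\fa\in\cI_i$ and $\chi\in\{1,\psi_i\}$, we define
\[
G_\fa(u)=\sum_{\fd\mid\fa}\chi(\fd)\phi(\log\n\fd-u),\qquad
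\Delta(\fa;\chi)=\|G_\fa\|_q,
\]
where the norm is that of $L^q(\RR)$. Clearly
$\Delta(\fa;\chi)\leq\Delta(\fa;1)$ and $\Delta(\fo_i;\chi)\leq1$. For coprime
$\fa,\fb$ we have
$G_{\fa\fb}(u)=\sum_{\fd\mid\fb}\chi(\fd)G_\fa(u-\log\n\fd)$, so that
$\Delta(\fa\fb;\chi)\leq\tau(\fb)\Delta(\fa;\chi)$. Taking $\chi=1$ and
integrating over an interval of length $3$, we also find that
\begin{equation}\label{eq:window}
\#\{\fd\mid\fa: u\leq\log\n\fd\leq u+1\}\leq3\Delta(\fa;1).
\end{equation}

\begin{lemma}\label{l:hooley}
Let $0<\sigma\leq1$. For every $i$ we have
\[
\sumflat_{\fa\in\cI_i}\frac{\Delta(\fa;1)}{\n\fa^{1+\sigma}}\ll\sigma^{-1-\ve},
\]
and for $i>m$ we have
\[
\sumflat_{\fa\in\cI_i}\frac{2^{\Omega(\fa)/2}\Delta(\fa;\psi_i)}{\n\fa^{1+\sigma}}
\ll\sigma^{-3/2-\ve}.
\]
\end{lemma}

\begin{proof}
Let $(\chi,\kappa,\alpha)$ be $(1,1,1)$ in the first case and
$(\psi_i,\sqrt2,3/2)$ in the second. Let $\widetilde G_\fa(u)$ be the sum of
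$\chi(\fd)$ over $\fd\mid\fa$ with $|\log\n\fd-u|\leq1/2$. Then $G_\fa(u)$ is the
integral of $\widetilde G_\fa$ over $[u-1/2,u+1/2]$. Put
\[
\cD(\sigma)=\sumflat_{\fa\in\cI_i}
\frac{\kappa^{\Omega(\fa)}\|G_\fa\|_q}{\n\fa^{1+\sigma}},\qquad
\cD_1(\sigma)=\sumflat_{\fa\in\cI_i}
\frac{\kappa^{\Omega(\fa)}\|\widetilde G_\fa\|_1}{\n\fa^{1+\sigma}}.
\]
We must show that $\cD(\sigma)\ll\sigma^{-\alpha-\ve}$.

We begin by proving that $\cD_1(\sigma)\ll\sigma^{-\alpha-1}$. In the first case
this is clear, since $\|\widetilde G_\fa\|_1=\tau(\fa)$. In the second,
Plancherel's theorem and \eqref{eq:L} give
\begin{align*}
\sumflat_\fa\frac{\|\widetilde G_\fa\|_2^2}{\n\fa^{1+\sigma}}
&\ll\int_\RR\prod_\fp
\bigg(1+\frac{|1+\psi_i(\fp)\n\fp^{-\ii\xi}|^2}{\n\fp^{1+\sigma}}\bigg)
\frac{\mathrm{d}\xi}{1+\xi^2}\\
&\ll\zeta_i(1+\sigma)^2\int_\RR|L(1+\sigma+\ii\xi,\psi_i)|^2
\frac{\mathrm{d}\xi}{1+\xi^2}\ll\sigma^{-2}.
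\end{align*}
Moreover $\|\widetilde G_\fa\|_1^2\leq(1+\log\n\fa)\|\widetilde G_\fa\|_2^2$ and
$\sum^\flat2^{\Omega(\fa)}(1+\log\n\fa)\n\fa^{-1-\sigma}\ll\sigma^{-3}$.
Cauchy's inequality now yields $\cD_1(\sigma)\ll\sigma^{-5/2}$, as claimed.

Next we study the effect of adding a prime. Put
$\pi_\fp=(\log\n\fp)\n\fp^{-1-\sigma}$ and $\Pi=\sum_\fp\pi_\fp$, so that
$\Pi\leq1/\sigma+O(1)$ by \eqref{eq:L}. The primes for which $\log\n\fp$ lies in a
given unit interval have total weight $O(1)$, by Chebyshev's estimate. Hence
\[
\sum_\fp\pi_\fp|G_\fa(u\pm\log\n\fp)|\ll\|\widetilde G_\fa\|_1,
\]
uniformly in $u$. For $\fp\nmid\fa$ we have
$G_{\fa\fp}(u)=G_\fa(u)\pm G_\fa(u-\log\n\fp)$. On applying the inequality
$(x+y)^q\leq x^q+y^q+2^q(x^{q-1}y+xy^{q-1})$ for $x,y\geq0$, we deduce that
\[
\sum_{\fp\nmid\fa}\pi_\fp\|G_{\fa\fp}\|_q^q\leq
2\Pi\|G_\fa\|_q^q+C\|\widetilde G_\fa\|_1\int_\RR|G_\fa|^{q-1},
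\]
for some constant $C$. Now $|G_\fa|^{q-1}\leq\lambda^{q-2}|G_\fa|+|G_\fa|^q/\lambda$
for any $\lambda>0$, and $\|G_\fa\|_1\leq\|\widetilde G_\fa\|_1$. Choosing
$\lambda=C\|\widetilde G_\fa\|_1/\Pi$, we bound the right hand side by
$3\Pi\|G_\fa\|_q^q+C^{q-1}\Pi^{2-q}\|\widetilde G_\fa\|_1^q$. By H\"older's
inequality it follows that
\[
\sum_{\fp\nmid\fa}\pi_\fp\|G_{\fa\fp}\|_q\leq
3^{1/q}\Pi\|G_\fa\|_q+C\Pi^{1/q}\|\widetilde G_\fa\|_1.
\]

Finally, we differentiate $\cD$ and write $\log\n\fa=\sum_{\fp\mid\fa}\log\n\fp$.
This gives
\begin{align*}
-\cD'(\sigma)&=\kappa\sumflat_\fa\frac{\kappa^{\Omega(\fa)}}{\n\fa^{1+\sigma}}
\sum_{\fp\nmid\fa}\pi_\fp\|G_{\fa\fp}\|_q\\
&\leq\Big(\frac{\alpha+\ve}{\sigma}+C'\Big)\cD(\sigma)+O(\sigma^{-\alpha-1-1/q}),
\end{align*}
for some constant $C'$, since $3^{1/q}\kappa\leq\alpha+\ve$. The derivative of
$\sigma^{\alpha+\ve}\eul^{C'\sigma}\cD(\sigma)$ is therefore at least
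$-O(\sigma^{\ve-1/q-1})$, which is integrable on $(0,1]$. As $\cD(1)\ll1$, the
lemma follows.
\end{proof}

For $\x\in\cZ$ we set
\[
\Delta_0(\x)=\prod_{i=1}^n\Delta(\fn_i;1),\qquad
\Delta_1(\x)=2^{\Omega(\fn_1)/2}\Delta(\fn_1;\psi_1)\prod_{i=2}^n\Delta(\fn_i;1).
\]
Lemma~\ref{l:sieve} applies to both functions. Combining it with
Lemma~\ref{l:hooley}, we obtain
\begin{align}
\sum_{\x\in\cZ,\ |\x|\leq T}\Delta_0(\x)&\ll T^2(\log T)^{4\ve},\label{eq:D0}\\
\sum_{\x\in\cZ,\ |\x|\leq T}\Delta_1(\x)&\ll T^2(\log T)^{1/2+4\ve}
\qquad\text{if }m=0,\label{eq:D1}
\end{align}
for all $T\geq3$.

\section{The lower bound}

Fix a non-zero Lipschitz function $w:\RR^2\to[0,1]$ with compact support in the
region $1<s<2$, $|t|<\eta s$. Note that $w(\x/T)=0$ unless $|\x|\leq3T$. Put
\[
S(T)=\sum_{\x\in\cA}w(\x/T)\,r(\fn(\x)).
\]
This section is devoted to the following estimate.

\begin{proposition}\label{p:lower}
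There is a constant $C_0>0$ such that, for large $T$,
\[
S(T)=C_0T^2(\log T)^m\big(1+O((\log T)^{-1/2000})\big).
\]
\end{proposition}

Let us first deduce the lower bound in Theorem~\ref{t:main}. By Cauchy's
inequality and \eqref{eq:r}, we have
\[
\sum_{\x\in\cA}w(\x/T)\,r(\fn)\varpi(\fn)\gg\frac{S(T)^2}{T^2(\log T)^m}
\gg T^2(\log T)^m
\]
for large $T$. According to Lemma~\ref{l:conic}(ii), the fibres with $T<s<2T$
therefore contribute $\gg B(\log T)^m$ to $N(B)$, provided that
$3T\leq B^{1/30}$. Summing over powers of two and recalling \eqref{eq:rank}, we
conclude that $N(B)\gg B(\log B)^{\rho-1}$.

\subsection{A smoothed hyperbola method}

Let $\Phi(u)=\int_u^\infty\phi(v)\dd v$, so that $\Phi(u)+\Phi(-u)=1$ and
$\Phi(u)=0$ for $u\geq1$. For $\x\in\cA$ and $\fd\in\cI$, put
\[
u_i=\log\n\fd_i-\tfrac12\log F_i(\x).
\]
By \eqref{eq:A}, the involution $\fd_i\mapsto\fn_i/\fd_i$ on the divisors of
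$\fn_i$ preserves $\psi_i(\fd_i)$ and changes the sign of $u_i$. Hence
\[
r(\fn)=2^n\sum_{\fd\mid\fn}\psi(\fd)\prod_{i=1}^n\Phi(u_i).
\]
We now put $J=\frac1{500}\log\log T$ and
\[
\Phi_J(u)=\Phi(u)-\Phi(u+J),\qquad
\Psi(\mathbf{u})=\prod_{i=1}^n\Phi(u_i)-\prod_{i=1}^n\Phi_J(u_i).
\]
The function $\Phi_J$ takes values in $[0,1]$ and is supported in $[-J-1,1]$.
The function $\Psi$ is bounded, has Lipschitz constant $O(1)$, and vanishes unless
$\max u_i\leq1$ and $\min u_i\leq1-J$. We have $S(T)=2^n(S_1+S_2)$, where
\begin{align*}
S_1&=\sum_{\x\in\cA}w(\x/T)\sum_{\fd\mid\fn}\psi(\fd)\Psi(\mathbf{u}),\\
S_2&=\sum_{\x\in\cA}w(\x/T)\prod_{i=1}^n\ \sum_{\fd_i\mid\fn_i}\psi_i(\fd_i)\Phi_J(u_i).
\end{align*}
We evaluate $S_1$ in \S\S\ref{s:small}--\ref{s:main}, and we bound $S_2$ in
\S\ref{s:middle}.

\subsection{Small divisors}\label{s:small}

For $\fd\in\cP$, let $w_\fd(\x)=w(\x/T)\Psi(\mathbf{u})$. This function of $\x$
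has Lipschitz constant $O(1/T)$. We sort the ideals $\fd$ into boxes
$D_i\leq\n\fd_i<\eul D_i$, where each $D_i$ is a power of $\eul$, and we write
$D=D_1\cdots D_n$. We need only consider boxes in which $D_i\ll T^{d_i/2}$ for all
$i$, and $D_i\ll T^{d_i/2}\eul^{-J}$ for some $i$. Over these boxes we have
\begin{equation}\label{eq:boxes}
\sum D^{1/3}\ll T^{2/3}\eul^{-J/3}.
\end{equation}

M\"obius inversion gives
\[
S_1=\sum_{\fd\in\cP}\psi(\fd)\sum_{\gcd(h,W)=1}\mu(h)
\sum_{\substack{\x\in\Lambda(\fd)\cap h\ZZ^2\\ \x\equiv(1,0)\ (\mathrm{mod}\ W)}}w_\fd(\x).
\]
By Lemma~\ref{l:ideal}, the lattice $\Lambda(\fd)\cap h\ZZ^2$ has determinant
$h^2\n\fd/\gcd(h,\n\fd)$, which is coprime to $W$. If $\lambda$ is the length of
its shortest non-zero vector, then the inner sum is
\begin{equation}\label{eq:inner}
\frac{\gcd(h,\n\fd)}{W^2h^2\n\fd}\int w_\fd+O\big((T/\lambda)^{4/3}\big).
\end{equation}
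For $\lambda\leq3T$ this follows from Lemma~\ref{l:lattice}(i). For $\lambda>3T$
the sum vanishes and the main term is $O(T^2/\lambda^2)$.

We proceed to sum the error term over $h$, and over $\fd$ in a given box. Write
the shortest vector as $k\vv$, with $k\geq1$ and $\vv$ primitive. Then $h\mid k$,
and $|\vv|\leq\lambda/h\ll\sqrt D$ by Minkowski's theorem. Conversely, let $k$ and
$\vv$ be given. There are at most $\tau(k)$ choices for $h$. If $\vv\in\cZ$, then
$\fd$ is the product of a divisor of $k\fo$ and a divisor of $\fn(\vv)$. By
\eqref{eq:window} there are then $O(\tau(k)^4\Delta_0(\vv))$ choices for $\fd$.
There are also $O(1)$ vectors $\vv$ at which a linear factor $F_i$ vanishes. For
these we have $O(T^{1/2})$ choices for $\fd_i$, and $O(\tau(k)^4)$ for the other
components of $\fd$. Using \eqref{eq:D0} in dyadic ranges, we find that the box
contributes
\[
\ll T^{4/3}\sum_{k\geq1}\frac{\tau(k)^5}{k^{4/3}}
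\bigg(\sum_{\substack{\vv\in\cZ\\|\vv|\ll\sqrt D}}\frac{\Delta_0(\vv)}{|\vv|^{4/3}}
+T^{1/2}\bigg)
\ll T^{4/3}D^{1/3}(\log T)^{4\ve}+T^{11/6}.
\]
In view of \eqref{eq:boxes}, the total error is
$O(T^2(\log T)^{4\ve-1/1500})$, which is satisfactory.

\subsection{The main term}\label{s:main}

Put $\varrho(\fd)=\prod_{\fp\mid\fd}(1+1/\n\fp)^{-1}$ if $\fd\in\cP$, and
$\varrho(\fd)=0$ otherwise. Summing the main term of \eqref{eq:inner} over $h$ and
$\fd$, we are left with
\[
\frac1{W^2}\prod_{p\nmid W}\Big(1-\frac1{p^2}\Big)\int w(\x/T)M(\x)\dd\x,
\qquad
M(\x)=\sum_{\fd\in\cI}\frac{\psi(\fd)\varrho(\fd)}{\n\fd}\Psi(\mathbf{u}).
\]
It suffices to show that
\begin{equation}\label{eq:M}
M(\x)=C_1(\log T)^m\big(1+O(J/\log T)\big)
\end{equation}
on the support of $w(\x/T)$, for some constant $C_1>0$.

Write $\varrho(\fd)=\sum_{\fc\mid\fd}\beta(\fc)$. The function $\beta$ is
multiplicative on ideals of coprime norm. If $\n\fc$ is a power of $p$ then
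$|\beta(\fc)|\leq16$, and if $\n\fc=p$ then $\beta(\fc)=-1/(p+1)$. There are at
most $(k+1)^3$ ideals of norm $p^k$, and every $p$ occurring here exceeds
$\eul^{1000}$. The Euler products therefore show that
\begin{equation}\label{eq:beta}
\sum_{\fc\in\cI}\frac{|\beta(\fc)|}{\n\fc^{3/4}}\ll1,\qquad
\sum_{\fc\in\cI}\frac{\psi(\fc)\beta(\fc)}{\n\fc}>0.
\end{equation}
The sum over $\fd$ now factorises, and we obtain
\[
M(\x)=\sum_{\fc\in\cI}\frac{\psi(\fc)\beta(\fc)}{\n\fc}
\bigg(\prod_{i=1}^nM_i(Y_i)-\prod_{i=1}^n\big(M_i(Y_i)-M_i(Y_i-J)\big)\bigg),
\]
where $Y_i=\frac12\log F_i(\x)-\log\n\fc_i$ and
\[
M_i(Y)=\sum_{\fa\in\cI_i}\frac{\psi_i(\fa)}{\n\fa}\Phi(\log\n\fa-Y).
\]
For $Y\geq1$, partial summation in \eqref{eq:weber} gives
$M_i(Y)=c_{\psi_i}Y+O(1)$ if $i\leq m$, and $M_i(Y)=L(1,\psi_i)+O(1/Y)$ if $i>m$.

We always have $M_i(Y_i),M_i(Y_i-J)\ll\log T$, so that the terms with
$\n\fc>T^{1/4}$ contribute $O(T^{-1/20})$, by \eqref{eq:beta}. For the other terms
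we have $Y_i=\frac12d_i\log T+O(\log2\n\fc)$ and $Y_i-J\gg\log T$. The first
product is then a fixed positive multiple of
$(\log T)^m(1+O(\log(2\n\fc)/\log T))$, and the second is
$O(J(\log T)^{m-1})$. Thus \eqref{eq:M} follows from \eqref{eq:beta}.

\subsection{Middle divisors}\label{s:middle}

Since $\Phi_J(u)=\int_0^J\phi(u+v)\dd v$, the $i$th factor in $S_2$ is the integral
of $G_{\fn_i}$, formed with $\chi=\psi_i$, over an interval of length $J$. Hence
\begin{equation}\label{eq:mid}
\bigg|\sum_{\fd_i\mid\fn_i}\psi_i(\fd_i)\Phi_J(u_i)\bigg|
\leq J\Delta(\fn_i;\psi_i)\leq J\Delta(\fn_i;1).
\end{equation}
By \eqref{eq:D0} this gives $S_2\ll J^4T^2(\log T)^{4\ve}$, which is satisfactory
if $m\geq1$. We may therefore suppose that $m=0$. Write $\ell=\log\log T$.

\subsubsection*{Many prime factors}
If $\Omega(\fn_1)>3\ell/2$, then $1\leq2^{\Omega(\fn_1)/2-3\ell/4}$. By
\eqref{eq:mid} and \eqref{eq:D1}, such $\x$ contribute
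\[
\ll J^4T^2(\log T)^{\frac12+4\ve-\frac34\log2}\ll T^2(\log T)^{-1/100}
\]
to $S_2$, since $\frac34\log2>0.519$.

\subsubsection*{Few prime factors}
When $\Omega(\fn_1)\leq3\ell/2$ we ignore the characters, and simply count pairs
$(\x,\fd)$ with $\fd\mid\fn$ and $|u_i|\leq J+1$ for all $i$. The involution
$\fd_1\mapsto\fn_1/\fd_1$ preserves these conditions. At the cost of a factor $2$
we may therefore assume that $\Omega(\fd_1)\leq3\ell/4$. Since
$\n\fd\gg T^2\eul^{-4J}$, Lemma~\ref{l:lattice}(ii) shows that each $\fd$ occurs
for $O(\eul^{4J})$ vectors $\x$.

It remains to count the ideals $\fd$, which satisfy $\n\fd_i\ll T^{d_i/2}\eul^J$.
For ideals in $\cI_1$ and $Y\geq2$, the estimates of Chebyshev and Mertens give
\[
\sum_{\n\fa\leq Y}\big(\tfrac34\big)^{\Omega(\fa)}\log\n\fa
\leq\sum_{\n\fb\leq Y}\big(\tfrac34\big)^{\Omega(\fb)}
\sum_{\n\fp^k\leq Y/\n\fb}\log\n\fp\ll Y(\log Y)^{3/4}.
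\]
Discarding the $O(\sqrt Y)$ ideals of norm at most $\sqrt Y$, we deduce that
\[
\#\{\fa\in\cI_1:\n\fa\leq Y,\ \Omega(\fa)\leq3\ell/4\}
\ll\big(\tfrac43\big)^{3\ell/4}\,Y(\log Y)^{-1/4}.
\]
The contribution to $S_2$ is thus
\[
\ll T^2\eul^{8J}(\log T)^{\frac34\log\frac43-\frac14}\ll T^2(\log T)^{-1/100},
\]
since $\frac34\log\frac43<0.216$ and $\eul^{8J}=(\log T)^{0.016}$.
Proposition~\ref{p:lower} is now proved.

\section{The upper bound}

By \eqref{eq:height}, a point counted by $N(B)$ has $|\x|\ll\sqrt B$ or
$|\y|\ll\sqrt B$. Everything that we have done applies equally to the second
fibration, with the same value $m=\rho-2$, and the change of coordinates in
Lemma~\ref{l:model} alters $|\x|$ and $|\y|$ by bounded factors. It is therefore
enough to count points with $|\x|\ll\sqrt B$. The singular fibres are unions of
lines, so that we may take $\x\in\cZ$. The following estimate is all that we need.

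\begin{proposition}\label{p:upper}
For $T\geq3$ we have
\[
\sum_{\substack{\x\in\cZ\\T/2<|\x|\leq T}}
r(\fn(\x))\Big(\frac{T^4}{\n\fn(\x)}\Big)^{1/3}\ll T^2(\log T)^m.
\]
\end{proposition}

Indeed, Lemma~\ref{l:conic}(i) then shows that the fibres with $T/2<|\x|\leq T$
contribute $O(B(\log T)^m)$, while those with $|\x|\leq2$ contribute $O(B)$.
Summing over powers of two $T\ll\sqrt B$ gives $N(B)\ll B(\log B)^{m+1}$, which is
the required bound by \eqref{eq:rank}.

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Consider the vectors with $R\leq T^4/\n\fn<2R$, where $R$ is a power of two and
$1\ll R\leq T^4$. Write $(s-\theta t)=\fn\fq$. Then $\fq$ divides a power of $W$
and $\n\fq=|F(\x)|/\n\fn\ll R$, so that there are $O(R^\ve)$ possibilities for
$\fq$.

Since $F$ is separable and $|\x|>T/2$, we have $|F(\x)|\gg T^3|s-\vartheta t|$ for
some complex root $\vartheta$ of $F(s,1)$. On the other hand
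$|F(\x)|\leq T^4\n\fq/R$. Thus $\x$ belongs to $\Lambda(\fq)$ and to one of four
symmetric convex sets
\[
\cR=\{\x\in\RR^2:|\x|\leq T,\ |s-\vartheta t|\ll T\,\n\fq/R\}.
\]
By Lemma~\ref{l:ideal}, the determinant of $\Lambda(\fq)$ divides a power of $W$,
and
\[
\frac{\vol(\cR)}{\det\Lambda(\fq)}\ll\frac{T^2}{R}.
\]
When $R\leq T^{1/100}$ we apply \eqref{eq:r}, noting that $r\leq r/\varpi$. These
values of $R$ contribute
\[
\ll\sum_RR^{1/3+\ve}\Big(\frac{T^2(\log T)^m}{R}+T^{2-1/100}\Big)\ll T^2(\log T)^m.
\]
When $R>T^{1/100}$ we use Lemma~\ref{l:lattice}(ii) and the divisor bound
$r(\fn)\leq\tau(\n\fn)\ll T^\ve$. These values of $R$ contribute
\[
\ll T^\ve\sum_RR^{1/3+\ve}\Big(1+\frac{T^2}{R}\Big)
\ll T^{4/3+5\ve}+T^{2-1/150+2\ve}\ll T^2.
\]
This establishes the proposition, and with it Theorem~\ref{t:main}.
\end{proof}

\end{document}
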